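\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\begin{document}
\title[The worst-case tardiness of EPDF]{The worst-case tardiness of earliest-pseudo-deadline-first scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proportionate fair (Pfair) scheduling shares processors among recurrent tasks by splitting each task into unit subtasks, whose deadlines follow the task's cumulative entitlement. The simplest Pfair rule, earliest-pseudo-deadline-first (EPDF), runs the subtasks with the earliest deadlines and breaks ties arbitrarily. It is known to miss deadlines by as many as four time slots, and it has been open whether some constant bounds its tardiness. We show that none does, even when all tasks are periodic. We then determine the worst case exactly: on $M\geq2$ processors, the largest tardiness of EPDF on a feasible task system is $\lceil\log_2M\rceil-1$. The upper bound holds for generalized intra-sporadic tasks, and sporadic tasks attain it. Finally, we show that when no task has weight above $W<1$, the worst case over all numbers of processors has order $\log(1/(1-W))$, whereas the known bound has order $1/(1-W)$.
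\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many computer systems run tasks that recur indefinitely, such as decoding a video stream or processing a signal. Each task needs a fixed fraction of a processor, called its \emph{weight}, and it needs that fraction to be delivered steadily. When $M$ processors are shared, the scheduler faces a repeated apportionment problem with three features: (i) time is divided into slots, in each of which at most $M$ tasks run, (ii) no task can use two processors in one slot, and (iii) the number of slots that a task has received should be close to its proportional share at every point in time.

\citet{bcpv} showed that, as long as the weights add up to at most $M$, every task can be kept less than one slot away from its share. Such schedules are called \emph{proportionate fair}, or Pfair. The requirement translates into a window for each unit of work, and the end of the window is called its \emph{pseudo-deadline}. The standard Pfair algorithms give priority to earlier pseudo-deadlines, and rely on carefully designed rules to break ties \citep{bcpv,as04}.

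Dropping these rules gives \emph{earliest-pseudo-deadline-first}, or EPDF. It meets all deadlines on two processors, but may miss some on three \citep{as04}. Since it is simpler to run, \citet{sa05} proposed it for applications that tolerate small delays. What matters for those applications is the \emph{tardiness}, that is, the largest amount by which a deadline is missed. Srinivasan and Anderson proved that it is at most one slot on up to four processors, and conjectured that this is true on any number of processors. \citet{da04,da09} refuted the conjecture with task systems whose tardiness is two, three and four, on 10, 19 and 80 processors. To our knowledge, it has since remained open whether the tardiness of EPDF is bounded by any constant.

In section \ref{sec:periodic} we show that it is not. For every $q$, we give a periodic task system on $3^q$ processors with tardiness at least $q$. The ties are broken by a fixed order, with lighter tasks first.

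Our main result, in section \ref{sec:worst}, is that the worst-case tardiness on $M\geq2$ processors is exactly $\lceil\log_2M\rceil-1$. The upper bound allows any tie-breaking, and units of work that are late, absent or available early. The matching examples consist of periodic tasks and one sporadic task. If all tasks must be periodic, the worst case is smaller by at most one slot.

In section \ref{sec:weights} we turn to guarantees that do not depend on the number of processors. \citet{da09} showed that the tardiness is at most $q$ if no weight exceeds $1-1/(q+3)$. We show that $q+3$ can be replaced by $2^{q-1}-q$, and that no function growing faster than exponentially can take its place.

The model is in section \ref{sec:model}, and section \ref{sec:conclusion} concludes. The appendix contains the task systems used in the lower bounds and all the proofs.

\subsection{Related literature}

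The closest work is that of \citet{sa05} and \citet{da04,da09}, described above. The former also showed that the tardiness is at most $q$ when no weight exceeds $q/(q+1)$. The task model that we use is that of \citet{sa06}, who proved that the tie-breaking rules of the algorithm PD$^2$ avoid all deadline misses in it. On one processor, Pfair scheduling is the problem of assigning seats one at a time while staying within quota, studied by \citet{by75} and \citet{tijdeman}.

A second line of work bounds the tardiness of other multiprocessor schedulers. \citet{da08} did so for global earliest-deadline-first, and \citet{la10} for a broad class of priority rules. We take from this literature, and from the earlier analyses of Pfair algorithms, the technique of comparing the schedule with a fluid one at the last slot in which a processor was not occupied with urgent work. \citet{valente} observed that the lags of different tasks are balanced against each other, and used this to derive a harmonic tardiness bound for global earliest-deadline-first. Our upper bound rests on a balance property in the same spirit. In our setting, it shows that the number of tasks with lag below a given integer grows at least as fast as the powers of two.

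Lastly, EPDF resembles the greedy strategy in cup games, in which an adversary pours water into cups and a player removes water from the fullest ones. There the backlog is logarithmic in the number of cups \citep{adler,wk20}, also when the heights are observed with a bounded additive error \citep{jkl}. The adversaries behind these lower bounds change their pouring rates over time. With fixed rates, and one cup emptied in each step, greedy has constant backlog \citep{jk22}. Our periodic examples have fixed rates and still produce logarithmic tardiness.

\section{Scheduling by pseudo-deadlines}\label{sec:model}

There are $M$ processors and a finite set of \textbf{tasks}. For an integer $t\geq0$, \textbf{slot} $t$ is the time interval $[t,t+1)$. Task $i$ has a \textbf{weight} $w_i\in(0,1]$ and a sequence of \textbf{subtasks}, indexed by a subset of the positive integers. Subtask $j$ needs one processor for one slot, and has \textbf{release time} and \textbf{deadline}
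\[
r_{ij}=\theta_{ij}+\left\lfloor\frac{j-1}{w_i}\right\rfloor,\qquad
d_{ij}=\theta_{ij}+\left\lceil\frac{j}{w_i}\right\rceil,
\]
where the \textbf{offsets} $\theta_{ij}$ are nonnegative integers, nondecreasing in $j$. It also has an integer \textbf{eligibility time} $e_{ij}\leq r_{ij}$. This is the generalized intra-sporadic model. A task system is \textbf{feasible} if $\sum_iw_i\leq M$. Note that the deadlines of a task are strictly increasing, that $r_{ij}\leq d_{ij}-1$, and that $r_{ij}\leq d_{ij}-2$ when $w_i<1$.

Two special cases will be used. Let $w_i=c/p$, where $c$ and $p$ are positive integers, and suppose that no index is skipped and that $e_{ij}=r_{ij}$ for all $j$. Divide the subtasks into consecutive blocks of $c$, called \textbf{jobs}. The task is \textbf{sporadic}, with \textbf{period} $p$, if the offset is constant within each job. Its jobs are then released at least $p$ slots apart, and each is due $p$ slots after its release. The task is \textbf{periodic} if all of its offsets are zero.

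A subtask is \textbf{ready} in slot $t$ if its eligibility time is at most $t$ and it is the first subtask of its task that has not run before slot $t$. A subtask that is ready but does not run is said to \textbf{wait}.

\begin{defn}
In an \textbf{EPDF schedule}, the $M$ ready subtasks with the earliest deadlines run in each slot, or all of them if fewer than $M$ are ready. Ties may be broken in any way. The schedule is \textbf{lighter-first} if ties between tasks of different weights always favor the smaller weight.
\end{defn}

Only finitely many subtasks are due before any given time, so every subtask eventually runs.

\begin{defn}
A subtask with deadline $d$ that runs in slot $t$ is \textbf{completed} at time $t+1$, and has \textbf{tardiness} $\max\{t+1-d,0\}$. The tardiness of a schedule is the supremum of this quantity over all subtasks.
\end{defn}

A small example shows how ties lead to missed deadlines.

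\begin{example}\label{ex:three}
Let $M=3$ and $(w_1,w_2,w_3,w_4)=(2/3,2/3,5/6,5/6)$, and consider a lighter-first schedule. In slot $0$ all four ready subtasks have deadline $2$, and one of the heavier tasks, say task $4$, waits. In slot $1$ task $4$ runs, and the other three tie with deadline $3$, so task $3$ waits. Tasks $1$ and $2$ have now finished their first jobs, and their next jobs are released at time $3$. A processor is therefore idle in slot $2$. Since $18$ subtasks are due by time $6$, one of them is late.
\end{example}

\section{Unbounded tardiness with periodic tasks}\label{sec:periodic}

When periodic tasks have total weight $M$, the capacity lost to an idle processor is never recovered. On the other hand, tasks that are behind always have a subtask ready, so one might expect the losses to stop after a small delay has built up. They need not stop, because a group of tasks can pass its delay on to another group.

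\begin{example}\label{ex:nine}
Let $M=9$, with two tasks of weight $2/3$, two of weight $14/15$ and six of weight $29/30$. Suppose that a lighter-first schedule had tardiness at most one. Let $T$ be a multiple of $30$, so that all work due by $T$ is completed by $T+1$. Unless a processor is idle in the meantime, the ties lost by the six heaviest tasks let the other four complete the work due by $T+15$ on time (this follows from the proof of Lemma \ref{lem:descent} below). The ties lost by the tasks of weight $14/15$ then let the two lightest tasks finish their next jobs one slot early, as in Example \ref{ex:three}, and a processor is idle in slot $T+17$. So a unit of capacity is lost every $30$ slots. At time $300$ at least ten subtasks are overdue, and nine processors cannot complete them by time $301$.
\end{example}

The following definition isolates what is needed to repeat this transfer $q$ times.

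\begin{defn}\label{def:descent}
Consider a system of $M+1$ sporadic tasks. A \textbf{descent of depth $q$} consists of sets of tasks $G_0\subset G_1\subset\cdots\subset G_q$, all of weight less than one, and integer times $0\leq T_q<T_{q-1}<\cdots<T_0$, with the following properties. For each $j=1,\ldots,q$, writing $C_j=G_j\setminus G_{j-1}$ and $m_j=|G_{j-1}|-1$:

$(i)$ every task in $G_{j-1}$ is strictly lighter than every task in $C_j$,

$(ii)$ no task in $G_j$ has a subtask with deadline $T_j+1$,

$(iii)$ for $u=1,\ldots,T_{j-1}-T_j$, the tasks in $G_{j-1}$ have in total at most $m_j(u-1)+|C_j|$ subtasks with deadlines in $(T_j,T_j+u]$.

\noindent In addition:

$(iv)$ $G_0$ consists of two tasks, and each of their subtasks with deadline after $T_0$ has release time at least $T_0$.
\end{defn}

Condition $(iii)$ says that the work of $G_{j-1}$ fits on $m_j$ processors with one slot to spare, provided that each task in $C_j$ lends it one slot. Conditions $(i)$ and $(ii)$ make EPDF carry out that loan.

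\begin{lemma}\label{lem:descent}
Suppose that a task system has a descent of depth $q$, and that a lighter-first EPDF schedule completes all subtasks with deadline at most $T_q$ by time $T_q+q-1$. Then a processor is idle in some slot $t$ with $T_q\leq t<T_0$.
\end{lemma}

If descents of depth $q$ keep occurring, capacity therefore keeps being lost until the tardiness reaches $q$.

\begin{prop}\label{prop:unbounded}
For every $q\geq1$ there is a feasible periodic task system on $3^q$ processors, with largest weight $1-1/(6\cdot5^{q-1})$, for which every lighter-first EPDF schedule has tardiness at least $q$.
\end{prop}

Examples \ref{ex:three} and \ref{ex:nine} are the cases $q=1$ and $q=2$.

\begin{rem}
Our lower bounds apply to every implementation of EPDF that breaks ties by task index, since the tasks may be numbered in order of weight. Some assumption on ties is necessary, because PD$^2$ produces EPDF schedules with no tardiness.
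\end{rem}

\section{The worst case on $M$ processors}\label{sec:worst}

The systems in Proposition \ref{prop:unbounded} triple the number of processors for each additional slot of tardiness. Doubling turns out to be both necessary and sufficient.

\begin{thm}\label{thm:main}
Let $M\geq2$. Every EPDF schedule of a feasible task system on $M$ processors has tardiness at most $\lceil\log_2M\rceil-1$. There is a feasible sporadic task system on $M$ processors for which every lighter-first EPDF schedule has exactly this tardiness.
\end{thm}

Equivalently, a tardiness of $q\geq1$ can occur if and only if $M\geq2^q+1$. The cases $q=1$ and $q=2$ recover the known guarantees for two and four processors, and show that the second of them fails on five. Tardiness two, three and four first appear on $5$, $9$ and $17$ processors. On $1024$ processors, no deadline is ever missed by more than nine slots.

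The upper bound comes from looking at the first moment at which the total lag of some $M-1$ tasks reaches its record value. Here the lag of a task is the amount by which it is behind its proportional share. A task can acquire a large lag only by waiting while all processors run work that is at least as overdue, and this requires a large total lag at an earlier time. For the total to set a record, there must be enough tasks of intermediate lag to make up the difference. Applying this to every level of lag forces exponentially many tasks.

In the systems that attain the bound, a single task is not periodic: each of its jobs is released one slot later than its period allows. Without that task, we need a few more processors.

\begin{prop}\label{prop:periodic}
For every $q\geq1$ and $M\geq3\cdot2^{q-1}$ there is a feasible periodic task system on $M$ processors for which every lighter-first EPDF schedule has tardiness at least $q$.
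\end{prop}

\begin{cor}\label{cor:periodic}
For $M\geq2$, the largest tardiness of EPDF on feasible periodic task systems is at least $\lceil\log_2M\rceil-2$ and at most $\lceil\log_2M\rceil-1$. It equals $q$ whenever $3\cdot2^{q-1}\leq M\leq2^{q+1}$.
\end{cor}

\begin{rem}\label{rem:jobs}
In Propositions \ref{prop:unbounded} and \ref{prop:periodic}, the delay affects whole jobs: the last subtask of some job has tardiness at least $q$.
\end{rem}

\section{Bounded weights}\label{sec:weights}

All of our examples contain tasks whose weights are close to one. The next result shows that, for large tardiness, they must be exponentially close.

\begin{thm}\label{thm:weights}
Let $q\geq1$, and consider a feasible task system, on any number of processors, in which no weight exceeds $W$. If $(1-W)(2^{q-1}-q)\geq1$, then every EPDF schedule has tardiness at most $q$.
\end{thm}

This condition is less restrictive than that of \citet{da09} for every $q\geq5$, while theirs is the better one for $q\leq4$. For $W=0.99$, for instance, the guaranteed tardiness falls from $97$ slots to $8$. Together with Proposition \ref{prop:unbounded}, the theorem gives the order of growth.

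\begin{cor}
As $W$ tends to one, the largest tardiness of EPDF on feasible task systems with weights at most $W$ is $\Theta\bigl(\log\frac1{1-W}\bigr)$. The same is true for periodic task systems.
\end{cor}

\section{Conclusion}\label{sec:conclusion}

We have determined what it costs to omit the tie-breaking rules from Pfair scheduling. The tardiness is not bounded by a constant, but it grows slowly: its worst case is $\lceil\log_2M\rceil-1$ slots on $M$ processors, and it is logarithmic in $1/(1-W)$ when weights are at most $W$.

Two finer questions are not answered here. For periodic tasks alone, Corollary \ref{cor:periodic} leaves a gap of one slot when $2^q<M<3\cdot2^{q-1}$. For bounded weights, the base of the logarithm is $2$ in our upper bound and $5$ in our lower bound.

\section*{Appendix}

\subsection*{Formal description of the task systems}

Fix $q\geq1$. Each of the three systems below is built from a pair of tasks $G_0$ and classes $C_1,\ldots,C_q$, and we put $G_j=G_0\cup C_1\cup\cdots\cup C_j$. Class $C_j$ has $n_j$ tasks. With one exception, in system B, these are periodic, with period $P_j$ and weight $1-1/P_j$. In all three systems $P_0=3$, and each ratio $P_j/P_{j-1}$ is an integer that is at least $2$. We write
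\[
H=P_q,\qquad \Delta=P_0+\cdots+P_{q-1},\qquad \delta_j=\sum_{i=j}^q\frac{n_i}{P_i},
\]
with $\delta_{q+1}=0$. Note that $\Delta<2P_{q-1}\leq H$.

\subsubsection*{\textbf{System A}}
Here $M=3^q$. The set $G_0$ consists of two periodic tasks of weight $2/3$ and period $3$. Let $n_j=2\cdot3^{j-1}$, let $P_j=5P_{j-1}$ for $1\leq j<q$, and let $P_q=2P_{q-1}=6\cdot5^{q-1}$.

\subsubsection*{\textbf{System B}}
Here $M=3\cdot2^{q-1}$, and we put $K=20M$. The set $G_0$ is as in system A. Let $n_1=2$ and $P_1=6$, and for $j\geq2$ let $n_j=3\cdot2^{j-2}$ and $P_j=KP_{j-1}$. The exception is one task $b\in C_1$, which is periodic with period $H$ and weight $5/6+\delta_2$.

\subsubsection*{\textbf{System C}}
Here $M=2^q+1$, and again $K=20M$. For $j\geq1$ let $n_j=2^{j-1}$ and $P_j=KP_{j-1}$. Put $\omega=1/3+\delta_1$, so that $\omega H$ is an integer. The set $G_0$ consists of a periodic task of weight $2/3$ and period $3$, and a sporadic task $a$. Task $a$ has $\omega H$ subtasks per job and period $H-1$, and its jobs are released at the times $\Delta,\Delta+H,\Delta+2H,\ldots$. Its weight is therefore
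\[
w_a=\frac{\omega H}{H-1}=\omega+\varepsilon,\qquad\text{where }\varepsilon=\frac{w_a}{H}.
\]
There is one more periodic task, of weight $1-\varepsilon$, which is not in $G_q$.

\subsection*{Proofs}

We begin with the usual fluid schedule. In it, subtask $j$ of task $i$ is processed at rate $w_i$ during the real interval
\[
\bigl[\theta_{ij}+(j-1)/w_i,\ \theta_{ij}+j/w_i\bigr).
\]
The intervals of one task are disjoint and follow the order of the subtasks. Let $f_i(t)$ be the amount of task $i$ processed in this way by time $t$, with $f_i(t)=0$ for $t\leq0$. For a periodic task and $t\geq0$, we have $f_i(t)=w_it$. Given a schedule and an integer $t\geq0$, let $X_i(t)$ be the number of subtasks of $i$ completed by time $t$, and let $\ell_i(t)=f_i(t)-X_i(t)$ be the \textbf{lag} of $i$. We use three facts.

\begin{itemize}
\item[(F1)] If $t\leq t'$, then $0\leq f_i(t')-f_i(t)\leq w_i(t'-t)$. In particular, $\ell_i(t+1)\leq\ell_i(t)$ if $i$ runs in slot $t$.
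\item[(F2)] For an integer $D$, task $i$ has exactly $\lfloor f_i(D)\rfloor$ subtasks with deadline at most $D$. Indeed, $d_{ij}\leq D$ if and only if the fluid interval of subtask $j$ ends by time $D$.
\item[(F3)] If $i$ has no ready subtask in slot $t$, then $\ell_i(t+1)\leq0$. Indeed, its next subtask, if there is one, has release time at least $t+1$, and its fluid interval starts no earlier.
\end{itemize}

Write $\{z\}$ for the fractional part of $z$. By (F1) and (F2), for integers $T$ and $u\geq1$, the number of subtasks of $i$ with deadlines in $(T,T+u]$ is at most
\begin{equation}\label{eq:demand}
\{f_i(T)\}+w_iu.
\end{equation}

\subsubsection*{Proof of Lemma \ref{lem:descent}}

Suppose that no processor is idle in any of the slots $T_q,\ldots,T_0-1$. We prove the following statement by downward induction on $j=q,\ldots,0$:
\begin{quote}
$(*)$ All subtasks of $G_j$ with deadline at most $T_j$ are completed by time $T_j+j-1$.
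\end{quote}
For $j=q$ this holds by hypothesis. Assume it for some $j\geq1$, and write $T=T_j$ and $y=j-1$. We claim that every subtask of $G_{j-1}$ with deadline $d\in(T,T_{j-1}]$ is completed by time $d+y-1$. Since $T+y\leq T_{j-1}+y-1$, the claim gives $(*)$ for $j-1$.

Let $\sigma$ be a subtask that violates the claim and has the smallest deadline $d$ among those that do. By condition $(ii)$, $d\geq T+2$. Put $t=d+y-2$, so that $t\geq T+y$. Each earlier subtask of the same task is completed by time $t$: by $(*)$ if its deadline is at most $T$, and by the minimality of $d$ otherwise. The task has weight less than one, so $\sigma$ is released by time $d-2\leq t$. As $\sigma$ is not completed by time $t+1$, it waits in slot $t$.

There are only $M+1$ tasks, so all the others run in slot $t$, with deadlines at most $d$. By $(i)$ and the tie-breaking rule, the subtasks of $C_j$ that run in slot $t$ have deadlines at most $d-1$.

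Now count the work done in the slots $T+y,\ldots,t$. There are $\tau=d-T-1$ of them. No processor is idle in these slots, since
\[
T_q\leq T+y\qquad\text{and}\qquad t\leq T_{j-1}+j-3\leq T_0-2.
\]
By $(*)$ and $(ii)$, the subtasks that a task in $C_j$ runs in these slots have distinct deadlines in $[T+2,d-1]$. So there are at most $\tau-1$ of them. The $M-m_j$ tasks outside $G_{j-1}$ therefore run at most $(M-m_j)\tau-|C_j|$ subtasks, and the tasks in $G_{j-1}$ run at least $m_j\tau+|C_j|$. All of the latter subtasks have deadlines in $(T,d]$, and so does $\sigma$, which is not one of them. This contradicts $(iii)$ with $u=d-T$, and completes the induction.

For $j=0$, statement $(*)$ and condition $(iv)$ imply that neither task in $G_0$ has a ready subtask in slot $T_0-1$. At most $M-1$ tasks run in that slot, a contradiction. $\square$

\subsubsection*{Proof of Proposition \ref{prop:unbounded}}

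We first record how recurring descents produce tardiness.

\begin{lemma}\label{lem:accumulate}
Consider a system of $M+1$ sporadic tasks, a positive integer $H$, and constants $\alpha<1$ and $\beta$. Suppose that, for every $n\geq1$, there is a descent of depth $q$ with $T_q=nH$ and $T_0\leq(n+1)H$, and that
\[
\sum_if_i(nH)\geq MnH-\alpha n-\beta.
\]
Then, in every lighter-first EPDF schedule, there is an $n$ such that some subtask with deadline at most $nH$ is completed at time $nH+q$ or later.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem:descent} applies to each of the descents, and so at least $n-1$ slots before time $nH$ have an idle processor. By (F2), at least $MnH-\alpha n-\beta-(M+1)$ subtasks have deadline at most $nH$. All are completed by time $nH+q-1$, so
\[
MnH-\alpha n-\beta-(M+1)\leq M(nH+q-1)-(n-1).
\]
This is false for large $n$.
\end{proof}

Adding one processor and one periodic task of weight one preserves feasibility and the hypotheses of Lemma \ref{lem:accumulate}, with the same sets $G_j$. The lower bounds therefore extend to all larger numbers of processors.

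In each of the three systems, and for each $n\geq1$, we will check that the sets $G_j$ form a descent with the times
\begin{equation}\label{eq:times}
T_q=nH,\qquad T_{j-1}=T_j+P_{j-1}\quad(j=q,\ldots,1).
\end{equation}
Then $T_0=nH+\Delta\leq(n+1)H$, and $T_j$ is a multiple of each of $P_0,\ldots,P_j$. Call a periodic task $i$ \textbf{aligned} at $T$ if $w_iT$ is an integer. If such a task has weight less than one, then by \eqref{eq:demand} it has no deadline at $T+1$. Moreover, its subtasks with deadline after $T$ have index at least $w_iT+1$, and so have release time at least $T$. We write $w(G)$ for the total weight of a set of tasks $G$.

Now consider system A. We have $|G_j|=3^j+1$, so there are $M+1$ tasks and $m_j=3^{j-1}$. We also have
\[
\delta_j=3^{j-1}/P_{j-1}\qquad(1\leq j\leq q).
\]
This is immediate for $j=q$, and for $j<q$ it follows by downward induction from $\delta_j=(2\cdot3^{j-1}+3^j)/(5P_{j-1})$. Hence $\sum_i(1-w_i)=2/3+\delta_1=1$. The total weight is thus $M$, and $w(G_{j-1})=m_j+\delta_j$.

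Condition $(i)$ holds because the periods increase. All tasks in $G_j$ are aligned at $T_j$, which gives $(ii)$ and $(iv)$. For $u\leq P_{j-1}$, by \eqref{eq:demand}, the number of subtasks in $(iii)$ is at most
\[
(m_j+\delta_j)u\leq m_ju+3^{j-1}=m_j(u-1)+|C_j|.
\]
Lemma \ref{lem:accumulate} now applies with $\alpha=\beta=0$. Since $nH$ is the deadline of a job of every task, it also gives Remark \ref{rem:jobs} for this system. $\square$

\subsubsection*{Proof of Theorem \ref{thm:main}}

For $M\geq2$, the largest integer $q\geq0$ with $2^q+1\leq M$ is $\lceil\log_2M\rceil-1$. It therefore suffices to show, for each $q\geq1$, that tardiness at least $q$ requires $M\geq2^q+1$, and that system C satisfies the hypotheses of Lemma \ref{lem:accumulate} and is feasible.

\medskip
\noindent\textbf{Upper bound.}
Fix a feasible task system and an EPDF schedule. For an integer $k\geq0$, call slot $s$ \textbf{$k$-congested} if a subtask with deadline at most $s+1-k$ waits in it. Define
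\[
L(s)=\max\Bigl\{\sum_{i\in R}\ell_i(t)\ :\ t\in\{0,\ldots,s\},\ |R|\leq M-1\Bigr\}.
\]

\begin{lemma}\label{lem:congested}
Let slot $s$ be $k$-congested. Then $L(s)\geq Mk+1$. Moreover, if $A$ is a set of tasks with $\ell_i(s+1)\geq k+1$ for all $i\in A$, then
\[
\sum_{i\in A}\bigl(\ell_i(s+1)-w_ik\bigr)\leq L(s)-Mk.
\]
\end{lemma}

\begin{proof}
Let $D=s+1-k$. Since all deadlines are positive, $D\geq1$. Call a subtask \emph{urgent} if its deadline is at most $D$, and a slot \emph{full} if $M$ urgent subtasks run in it. In a slot that is not full, every ready urgent subtask runs.

At least $M+1$ tasks have a ready urgent subtask in slot $s$. All urgent subtasks are released by time $D-1$, so these tasks have a ready urgent subtask in each of the slots $D-1,\ldots,s$, which are therefore full. Let $v$ be the last slot before $s$ that is not full, or $v=-1$ if there is none. Then $v+1\leq D-1\leq s$. Let $R$ be the set of tasks that run an urgent subtask in slot $v$, with $R=\emptyset$ if $v=-1$. We have $|R|\leq M-1$.

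Let $B$ be the set of tasks that have an urgent subtask not completed by time $s+1$. Let $Y_i(t)$ be the number of urgent subtasks of $i$ completed by time $t$, and put
\[
g_i=\begin{cases}f_i(D)&\text{if }i\in B,\\ \lfloor f_i(D)\rfloor&\text{if }i\notin B,\end{cases}
\qquad Z(t)=\sum_i\bigl(g_i-Y_i(t)\bigr).
\]
We bound the term of task $i$ in $Z(v+1)$, in three cases.

If $i\in R$, then $Y_i(v+1)=X_i(v+1)$, and by (F1) the term is at most $\ell_i(v+1)+w_i(D-v-1)$.

If $i\notin R$ and all its urgent subtasks are completed by time $v+1$, then $i\notin B$, and by (F2) the term is zero.

In the remaining case $Y_i(v+1)=X_i(v+1)$, and either $v=-1$ or $i$ has no ready subtask in slot $v$. By (F3), or because all lags start at zero, $\ell_i(v+1)\leq0$. The term is then at most $w_i(D-v-1)$.

Adding up and using feasibility, $Z(v+1)\leq L(s)+M(D-v-1)$. The slots $v+1,\ldots,s$ are full, so $Z(s+1)=Z(v+1)-M(s-v)$. Tasks outside $B$ contribute zero to $Z(s+1)$, and so
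\begin{equation}\label{eq:pending}
\sum_{i\in B}\bigl(f_i(D)-X_i(s+1)\bigr)=Z(s+1)\leq L(s)-Mk.
\end{equation}
By (F2), a task is in $B$ if and only if $f_i(D)-X_i(s+1)\geq1$. The task whose urgent subtask waits in slot $s$ is in $B$, which proves the first assertion. For $i\in A$, (F1) gives
\[
f_i(D)-X_i(s+1)\geq\ell_i(s+1)-w_ik\geq1.
\]
So $A\subseteq B$, and the second assertion also follows from \eqref{eq:pending}.
\end{proof}

Suppose now that the tardiness is at least $q\geq1$, and let $W\leq1$ be an upper bound on the weights. Among the subtasks with tardiness at least $q$, take one with the smallest deadline $d$. It is released by time $d-1\leq d+q-2$, and the earlier subtasks of its task are completed by time $(d-1)+(q-1)$. It therefore waits in slot $d+q-2$, which is $(q-1)$-congested.

Let $s^*$ be the first $(q-1)$-congested slot, and let $L=L(s^*)$. By Lemma \ref{lem:congested},
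\begin{equation}\label{eq:record}
L\geq M(q-1)+1.
\end{equation}
Let $t\leq s^*$ be the earliest time with $L(t)=L$. There is then a nonempty set $R$ of at most $M-1$ tasks whose lags $y_i=\ell_i(t)$ are positive and add up to $L$. Extend $(y_i)_{i\in R}$ with zeros to a list of $M$ numbers. At least one entry of the list is zero. For $0\leq k\leq q-1$, let $A_k=\{i\in R:y_i\geq k+1\}$.

\begin{lemma}\label{lem:balance}
The set $A_{q-1}$ is empty. For $0\leq k\leq q-1$,
\[
\sum_{i:\,y_i<k+1}(y_i-k)>(1-W)\,k\,|A_k|,
\]
where the sum runs over the entries of the extended list.
\end{lemma}

\begin{proof}
The left-hand side equals
\begin{equation}\label{eq:lhs}
L-Mk-\sum_{i\in A_k}(y_i-k).
\end{equation}
If $A_k$ is empty, this is positive by \eqref{eq:record}, as required. Suppose that it is not empty.

Consider any task $i$ and slot $v$ with $\ell_i(v+1)\geq k+1$. If $i$ runs in slot $v$, then $\ell_i(v)\geq\ell_i(v+1)$. If it does not, then by (F3) one of its subtasks waits. Since
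\[
f_i(v+1-k)\geq f_i(v+1)-k\geq X_i(v+1)+1,
\]
that subtask has deadline at most $v+1-k$ by (F2), and slot $v$ is $k$-congested.

Apply this to a task in $A_k$, going backward from time $t$. As its lag at time $0$ is zero, there must be a $k$-congested slot $s<t$. By the choice of $s^*$, this is impossible for $k=q-1$, so $A_{q-1}$ is empty. For smaller $k$, take the last such slot $s$. Every $i\in A_k$ then runs in all the slots $s+1,\ldots,t-1$, and $\ell_i(s+1)\geq y_i$. Lemma \ref{lem:congested} and the choice of $t$ give
\[
\sum_{i\in A_k}(y_i-Wk)\leq L(s)-Mk<L-Mk.
\]
Hence \eqref{eq:lhs} exceeds $(1-W)k|A_k|$.
\end{proof}

It remains to count. Let $z_i=\lfloor y_i\rfloor+1$ if $y_i>0$, and $z_i=0$ if $y_i=0$. Then $z_i\geq y_i$, with strict inequality for $i\in R$. For $k\geq-1$, put
\[
N_k=|\{i:z_i\leq k+1\}|,\qquad S_k=N_{-1}+N_0+\cdots+N_k.
\]
We have $S_{-1}\geq1$. For $0\leq k\leq q-1$, the conditions $z_i\leq k+1$ and $y_i<k+1$ are equivalent, so $|A_k|=M-N_k$. An entry with $z_i\leq k+1$ is counted in exactly $k+1-z_i$ of the numbers $N_{-1},\ldots,N_{k-1}$. Therefore
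\begin{equation}\label{eq:identity}
\sum_{i:\,z_i\leq k+1}(z_i-k)=N_k-S_{k-1}.
\end{equation}
Since $S_k=S_{k-1}+N_k$, Lemma \ref{lem:balance} and \eqref{eq:identity} give
\begin{equation}\label{eq:doubling}
S_k>2S_{k-1}+(1-W)\,k\,(M-N_k)\qquad(0\leq k\leq q-1).
\end{equation}
In particular $S_k\geq2S_{k-1}+1$, and so $S_{q-2}\geq2^q-1$.

Finally, $N_{q-1}=M$ because $A_{q-1}$ is empty. By \eqref{eq:identity} with $k=q-1$, and \eqref{eq:record},
\begin{equation}\label{eq:last}
M-S_{q-2}=\sum_iz_i-M(q-1)>L-M(q-1)\geq1.
\end{equation}
The left-hand side is an integer, so $M\geq S_{q-2}+2\geq2^q+1$.

\medskip
\noindent\textbf{Lower bound.}
Consider system C, with the times \eqref{eq:times}. We have $|G_j|=2^j+1$, so there are $M+1$ tasks and $m_j=|C_j|=2^{j-1}$. The set $G_j$ consists of $a$ and $2^j$ periodic tasks, so
\[
w(G_j)=w_a+2^j-(1/3+\delta_1-\delta_{j+1})=2^j+\delta_{j+1}+\varepsilon.
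\]
Together with the task of weight $1-\varepsilon$, the total weight is $M$. From $\sum_jn_j\leq M$ and $K=20M\geq60$ we get, for $1\leq j\leq q$,
\begin{equation}\label{eq:small}
\delta_jP_{j-1}\leq\frac MK=\frac1{20},\qquad \frac13<w_a<\frac25,\qquad \varepsilon\Delta<\frac2K\leq\frac1{30}.
\end{equation}
For the bound on $w_a$ we used $\omega\leq1/3+1/60$ and $H\geq180$.

All tasks in $G_j$ other than $a$ are aligned at $T_j$. We show that
\begin{equation}\label{eq:phase}
\{f_a(T_j)\}\leq w_a\qquad(1\leq j\leq q).
\end{equation}
For $0\leq j\leq q$, let
\begin{equation}\label{eq:phi}
\varphi_j=\sum_{i=j+1}^q\frac{n_i(T_j-T_i)}{P_i}.
\end{equation}
Since $0\leq T_j-T_i<2P_{i-1}$ for $i>j$, we have $0\leq\varphi_j\leq\varphi_0\leq2M/K=1/10$. The period $P_i$ divides $T_j$ when $i\leq j$, and it always divides $T_i$. Hence $\omega T_j\equiv\varphi_j\pmod1$.

The job of $a$ released at time $T_0-H\leq T_q$ is processed at rate $w_a$ in the fluid schedule until time $T_0-1$, when $f_a$ is an integer. So for $j\geq1$, modulo one,
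\[
f_a(T_j)\equiv w_a-(\omega+\varepsilon)(T_0-T_j)\equiv w_a-\gamma_j,
\]
where $\gamma_j=\varphi_0-\varphi_j+\varepsilon(T_0-T_j)$. As $0\leq\gamma_j\leq1/10+1/30<w_a$, this proves \eqref{eq:phase}.

We can now check Definition \ref{def:descent}. Condition $(i)$ holds because $w_a<2/3$ and the periods increase. Condition $(ii)$ holds for the aligned tasks, and for $a$ it follows from \eqref{eq:demand}, \eqref{eq:phase} and $2w_a<1$. For $u\leq P_{j-1}$, by \eqref{eq:demand}, \eqref{eq:small} and \eqref{eq:phase}, the number of subtasks in $(iii)$ is at most
\[
w_a+(m_j+\delta_j+\varepsilon)u\leq m_ju+\frac25+\frac1{20}+\frac1{30}<m_ju+1.
\]
Being an integer, it is at most $m_ju=m_j(u-1)+|C_j|$. For $(iv)$, the periodic task in $G_0$ is aligned at $T_0$, and every subtask of $a$ with deadline after $T_0$ belongs to a job released at $T_0$ or later.

Before time $nH$, the fluid schedule processes $a$ at rate $w_a$ except during $[0,\Delta)$ and at most $n$ further slots. Hence $\sum_if_i(nH)\geq MnH-w_an-\Delta$, and Lemma \ref{lem:accumulate} applies with $\alpha=w_a$ and $\beta=\Delta$. $\square$

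\subsubsection*{Proof of Proposition \ref{prop:periodic}}

Consider system B, with the times \eqref{eq:times}. It has $4+3(2^{q-1}-1)=M+1$ tasks, and
\[
\sum_i(1-w_i)=\frac23+\Bigl(\frac13-\delta_2\Bigr)+\delta_2=1,
\]
so its total weight is $M$. For $j\geq2$ we have $m_j=|C_j|$, $w(G_{j-1})=m_j+\delta_j$ and $\delta_jP_{j-1}\leq M/K=1/20$. In particular $5/6\leq w_b\leq5/6+1/120$. The tasks in $C_2,\ldots,C_q$ have periods greater than $120$, so condition $(i)$ holds.

All tasks in $G_j$ other than $b$ are aligned at $T_j$, which gives $(iv)$. For $j\geq1$, define $\varphi_j$ by \eqref{eq:phi}. Only indices $i\geq2$ occur in that sum, so as before $0\leq\varphi_j\leq1/10$ and $w_bT_j\equiv\varphi_j\pmod1$. Since $1/10+w_b<1$, condition $(ii)$ follows from \eqref{eq:demand}.

For $j\geq2$ and $u\leq P_{j-1}$, the number of subtasks in $(iii)$ is at most $m_ju+1/10+1/20$, and hence at most $m_ju=m_j(u-1)+|C_j|$. For $j=1$ and $u\leq3$, it is at most $4u/3\leq u+1=m_1(u-1)+|C_1|$.

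Lemma \ref{lem:accumulate} applies with $\alpha=\beta=0$, and tasks of weight one extend the result to larger $M$. Every period divides $H$, so Remark \ref{rem:jobs} holds here too. $\square$

\subsubsection*{Proof of Theorem \ref{thm:weights}}

The hypothesis implies $q\geq3$. Suppose that the tardiness is at least $q+1$, and apply the proof of the upper bound in Theorem \ref{thm:main} with $q+1$ in place of $q$. Inequalities \eqref{eq:last} and \eqref{eq:doubling} give
\[
M>S_{q-1}>2S_{q-2}.
\]
For $1\leq k\leq q-2$ we therefore have $N_k\leq S_{q-2}<M/2$, and \eqref{eq:doubling} yields
\[
S_k>2S_{k-1}+(1-W)\,k\,\frac M2.
\]
Iterating this inequality,
\[
M>2S_{q-2}>(1-W)M\sum_{k=1}^{q-2}k\,2^{q-2-k}=(1-W)M\,(2^{q-1}-q).
\]
This contradicts $(1-W)(2^{q-1}-q)\geq1$. $\square$

\end{document}
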